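\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Theorem}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Generalised Particle Filters with Static Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a filtering model contains an unknown static parameter, the posterior distribution keeps contracting and never forgets. Particle filters then degenerate, with or without Gaussian kernels. It is a long-standing problem to follow this posterior on-line with an error and a cost per observation that both stay bounded in time. We solve it for a class of models with general state space and analytic dependence on the parameter. Our generalised particle filter reads each observation once and spends $O(N)$ operations on it on average. If the parameter can be estimated at the rate $t^{-1/2}$, the total variation error is $O(N^{-1/2})$, uniformly in time. For arbitrary data the error is of order at most $r_t\sqrt{t/N}$, where $r_t$ is the spread of the exact posterior. No algorithm based on point evaluations of the model can improve this bound.
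\end{abstract}

\section{Introduction}

In stochastic filtering one observes a noisy function of a Markov process $X$, the \emph{signal}, and asks for the conditional law of its current value. In most applications the model also contains an unknown parameter $\theta$. The Bayesian approach treats $\theta$ as an extra component of the signal, drawn at time zero and constant afterwards. One then needs $\pi_t$, the conditional law of $\theta$ given the first $t$ observations, together with the conditional law of $X_t$ given $\theta$ and these observations. An on-line approximation should have an error and a cost per observation which remain bounded as $t\to\infty$.

When $\theta$ is known, particle filters meet this requirement because the filter forgets old errors (see \cite{DG}, and \cite{DGe} for recent results). A static parameter is never forgotten, and $\pi_t$ typically contracts at the rate $t^{-1/2}$. Resampling can only delete values of $\theta$, so the particle approximation collapses. The classical remedy is to replace Dirac masses by Gaussian measures. This idea goes back to Alspach and Sorenson \cite{AS} and was adapted to parameters by Liu and West \cite{LW}. Crisan and Li \cite{CL} proved that a \emph{generalised particle filter} with $n$ Gaussian components converges at the rate $n^{-1/2}$ on bounded time intervals. Their setting allows static components. However, kernels of a fixed width cannot follow a posterior that keeps contracting.

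Many other methods have been proposed; see the survey by Kantas et al.\ \cite{Kantas}. Those based on sufficient statistics \cite{Fearnhead,Storvik} inherit the degeneracy of the particle paths \cite{ADT}. The SMC$^2$ algorithm of Chopin, Jacob and Papaspiliopoulos \cite{CJP} targets the exact posterior, but it stores and revisits all the data, and its cost up to time $t$ is of order $t^2$. The nested filter of Crisan and M\'iguez \cite{CM1} has constant cost. Under stability and continuity hypotheses it converges uniformly in time for a fixed test function \cite{CM2}, which does not control the approximation on the scale $t^{-1/2}$ of the posterior. Artificial dynamics can give consistent estimates of $\theta$ \cite{CGAD}. Recursive maximum likelihood with a fixed number of particles is guaranteed only to reach a neighbourhood of its target \cite{TD}. To our knowledge, no method for general state spaces has been proved to stay close to $\pi_t$ in total variation at a bounded cost.

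\subsection{Contribution of the paper}

We construct a generalised particle filter whose weights are functions of $\theta$. Its output $\pi_t^N$ depends on a computational budget $N$. Assumptions A and B of Section 2 require a tail bound on the model, analytic dependence on $\theta$, and the existence of some $\sqrt t$-consistent estimator. Under them we prove the following.

\begin{main}
\textbf{The filter uses on average at most $CN$ operations per observation, and
\[
\sup_{t\ge1}\ \mathbb E\,\big\|\pi_t^N-\pi_t\big\|_{\TV}\le\frac{C}{\sqrt N},
\]
where $C$ does not depend on $N$.}
\end{main}

The same rate holds jointly for the parameter and the signal. We deduce the theorem from a bound of order $r_t\sqrt{t/N}$, where $r_t$ measures the spread of $\pi_t$. This bound holds for fixed data and needs no stationarity, correct specification or asymptotic normality. We also prove a matching lower bound. In particular, without some contraction of the posterior the cost per observation must grow linearly in $t$, as it does for SMC$^2$.

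The main obstacle is bias. An error in the gradient of the log-likelihood is harmless if it is small compared with $\sqrt t$. Centred Monte Carlo noise accumulates at exactly this rate, but the bias of a particle filter accumulates linearly. We therefore estimate each increment of the log-likelihood without bias, \emph{as a function of $\theta$}, with finite expected cost and with finite variance in a norm that controls the gradient. This is done by a population of short-lived particle clouds of random sizes. The key step is an exact cancellation (Lemma \ref{lem.cancel}) which makes the contribution of a large cloud small enough to pay for its cost.

Several ingredients are known. Random truncation of a telescoping sum is due to McLeish \cite{McLeish} and Rhee and Glynn \cite{RG}. Blanchet and Glynn \cite{BG} combined it with antithetic differences. The cancellation is a form of the generalised jackknife \cite{SGO}. Each cloud runs independent particle filters in the sense of \cite{Lin}, which we analyse as product-form estimators \cite{KCJ}. Polynomial summaries of a log-likelihood appear in \cite{Erol,HAB}. What is new is the construction that combines these tools, and the resulting upper and lower bounds.

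The paper is arranged as follows. Section 2 sets out the model and states the upper bounds. Section 3 describes the algorithm and bounds its cost. Section 4 contains the convergence analysis and the lower bound. In Section 5 we verify the assumptions for Gaussian state-space models and for diffusions observed in continuous time. Two lemmas are proved in the Appendix.

\subsection{Notations}
\begin{itemize}
\item $\mu(\varphi)$ -- the integral of $\varphi$ against $\mu$; $\|\mu\|_{\TV}=\sup_{|\varphi|\le1}|\mu(\varphi)|$.
\item $\Theta=[-1,1]^q$ -- the parameter space; $\|\cdot\|_\infty$ and $\mathrm{Lip}$ -- the supremum norm and the Lipschitz constant on $\Theta$.
\item $\mathcal U_R$ -- the set of $\theta\in\mathbb C^q$ all of whose coordinates are at distance less than $R$ from $[-1,1]$.
\item $T_\alpha(\theta)=\prod_iT_{\alpha_i}(\theta_i)$ -- the Chebyshev polynomials, for $\alpha\in\mathbb N_0^q$; $|\alpha|=\max_i\alpha_i$.
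\item $\Theta_K$ -- the grid of $K^q$ points whose coordinates are zeros of $T_K$; $I_KF$ -- the polynomial of degree less than $K$ in each variable which agrees with $F$ on $\Theta_K$.
\item $\bE$ -- expectation over the randomness of the algorithm, the data being fixed; $\mathbb E$ -- expectation over the model and the algorithm together.
\item $C$ -- a finite constant which may change from line to line. Unless stated otherwise it depends only on $q$ and on the numbers $a,R$ in Assumption A.
\end{itemize}

\section{The Filtering Problem and Key Results}

Let $\pi_0$ be any probability measure on $\Theta$. The signal takes values in a measurable space $\mathbb S$ and starts at a point $x_*$. Let $\lambda$ be a probability measure on $\mathbb S$ from which we can sample. The $s$-th observation enters through a positive measurable function $k_s(\theta;x,x')$: the conditional law of $(\theta,X_1,\dots,X_t)$ given the first $t$ observations is proportional to
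\begin{equation}\label{eq.model}
\pi_0(d\theta)\prod_{s=1}^tk_s(\theta;x_{s-1},x_s)\,\lambda(dx_s),\qquad x_0=x_*.
\end{equation}
For a hidden Markov model, $k_s$ is the transition density with respect to $\lambda$ times the likelihood of the $s$-th observation. A random initial state can be absorbed in $k_1$. We set
\[
\ell_t(\theta)=\log\int\prod_{s=1}^tk_s(\theta;x_{s-1},x_s)\lambda(dx_s),\qquad \ell_0=0,\qquad g_s=\ell_s-\ell_{s-1}.
\]
Thus $\pi_t\propto e^{\ell_t}\pi_0$. We write $\eta_t^\theta$ for the law of $x_t$ given $\theta$ under \eqref{eq.model}.

\medskip\noindent\textbf{Assumption A.} There are $a,R\in(0,1]$ and measurable functions $\kappa_s:\mathbb S\to[0,\infty)$ with the following properties. For all $s,x,x'$, the map $\theta\mapsto\log k_s(\theta;x,x')$ extends holomorphically to $\mathcal U_R$, and
\[
\sup_{\theta\in\mathcal U_R}|\log k_s(\theta;x,x')|\le\kappa_s(x'),\qquad M_s:=\lambda\big(e^{a\kappa_s^2}\big)<\infty .
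\]

Bounded $\kappa_s$ corresponds to the usual strong mixing condition, which is therefore not required. No regularity in $x$ or $x'$ is assumed. We measure the spread of the exact posterior by
\[
r_t=\inf\Big\{r>0:\ \int e^{|\theta-\theta_0|/r}\,\pi_t(d\theta)\le2\ \text{ for some }\theta_0\in\Theta\Big\}.
\]
An \emph{operation} is an evaluation of an elementary function or of some $k_s$, or a draw from $\lambda$ or from a standard scalar distribution.

\begin{theorem}\label{thm.path}
Suppose that Assumption A holds, and let $N\ge1$. The algorithm of Section 3 uses $k_t$ only at step $t$. It maintains a polynomial $\ell_t^N$ such that $\pi_t^N\propto e^{\ell_t^N}\pi_0$ satisfies, for every $t\ge1$,
\[
\bE\,\|\pi_t^N-\pi_t\|_{\TV}^2\le\frac{C\,r_t^2}{N}\sum_{s=1}^tM_s .
\]
The expected number of operations at step $t$ is at most $CN$. The expected storage is at most $CN+\exp\big(C\sqrt{\log(2Nt)}\big)$.
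\end{theorem}

\noindent\textbf{Assumption B.} The parameter has law $\pi_0$, the data are generated by the model, and Assumption A holds almost surely with non-random $a,R$. Moreover:
\begin{itemize}
\item[(i)] $\sup_s\mathbb E M_s<\infty$;
\item[(ii)] there are $c>0$ and estimators $\hat\theta_t\in\Theta$, based on the first $t$ observations, with $\sup_t\mathbb E\exp(c\sqrt t\,|\hat\theta_t-\theta|)<\infty$.
\end{itemize}
The estimators only have to exist; the algorithm does not use them. In Section 3 we also define approximations $\eta_t^{N,\theta}(\varphi)$ of $\eta_t^\theta(\varphi)$, at an expected cost of at most $CN$ for each $t$ and $\varphi$.

\begin{theorem}\label{thm.uniform}
Under Assumption B there is a constant $C'$ such that, for all $N\ge1$ and all measurable $\varphi:\mathbb S\to[-1,1]$,
\begin{gather*}
\sup_{t\ge1}\mathbb E\,\|\pi_t^N-\pi_t\|_{\TV}\le\frac{C'}{\sqrt N},\\
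\sup_{t\ge1}\mathbb E\sup_{|\psi|\le1}\Big|\int\psi(\theta)\,\eta_t^{N,\theta}(\varphi)\,\pi_t^N(d\theta)-\int\psi(\theta)\,\eta_t^{\theta}(\varphi)\,\pi_t(d\theta)\Big|\le\frac{C'}{\sqrt N}.
\end{gather*}
\end{theorem}

\begin{remark}
Under Assumption B the mass of $\pi_t$ concentrates on balls of vanishing radius. A mixture of Gaussians whose variances are bounded below has a bounded density, so its distance from $\pi_t$ tends to the maximal value $2$ in probability. This applies to the filter of \cite{CL} for every fixed number of components.
\end{remark}

\section{The Approximating System}

Let $\mu=(\mu_r)_{r\ge1}$ be probability measures on $\mathbb S$. For $0\le u\le s$ put
\[
Z_{u,s}(\mu;\theta)=\int\prod_{r=u+1}^sk_r(\theta;x_{r-1},x_r)\,\mu_r(dx_r),\qquad x_u=x_*,
\]
with $Z_{u,u}=1$. For a window length $w\ge1$ define
\[
F_s^w(\mu;\theta)=\log Z_{u,s}(\mu;\theta)-\log Z_{u,s-1}(\mu;\theta),\qquad u=(s-w)^+ .
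\]
If $w\ge s$ and every $\mu_r$ equals $\lambda$, then $F_s^w=g_s$. If $\mu_r$ is the empirical measure of $x_r^1,\dots,x_r^n$, then $F_s^w$ is computed by a forward recursion. Starting from a unit mass at $x_*$ at time $u$, let
\begin{equation}\label{eq.weights}
A_r^j(\theta)=\frac1n\sum_i\bar A_{r-1}^i(\theta)\,k_r(\theta;x_{r-1}^i,x_r^j),\qquad \bar A_r^j=\frac{A_r^j}{\sum_iA_r^i}.
\end{equation}
Then $F_s^w=\log\sum_jA_s^j$. Each step of \eqref{eq.weights} takes $O(n^2)$ operations for one value of $\theta$.

For $l\ge0$ we fix the sequences
\begin{equation}\label{eq.sequences}
b_l=4\sqrt{l/a},\qquad w_l=\big\lceil(l+1)^2e^{2b_{l+1}}\big\rceil,\qquad K_l=w_l^2,\qquad\gamma_l=2^{-5l/2}.
\end{equation}
Note that $e^{b_l}$, $w_l$ and $K_l$ are all at most $e^{C\sqrt{l+1}}$.

A \emph{cloud} of level $l$ with target $s$ lives at the times $r$ with $(s-w_l)^+<r\le s$. At each of these times it draws four groups of $2^l$ independent points from $\lambda$. For $J\subset\{1,2,3,4\}$, let $\mu_r^J$ be the empirical measure of the groups in $J$. For $j\in\{1,2,4\}$, let $\bar F_j^w$ be the average of $F_s^w(\mu^J;\cdot)$ over the sets $J$ with $j$ elements. The \emph{output} of the cloud is the polynomial
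\begin{equation}\label{eq.output}
\Delta_{s,l}=I_{K_l}\big(2\bar F_4^{w_l}-\bar F_2^{w_l}\big)-I_{K_{l-1}}\big(2\bar F_2^{w_{l-1}}-\bar F_1^{w_{l-1}}\big),
\end{equation}
where the second term is omitted for $l=0$. All clouds and all Poisson variables below are independent.

\medskip\noindent\textbf{Initialisation}: Set $\ell_0^N=0$. For each $l\ge0$ and each $1\le s\le w_l$, create a Poisson$(N\gamma_l)$ number of clouds of level $l$ with target $s$.

\medskip\noindent\textbf{Recursion}: At step $t$ every living cloud draws its points. It then performs one step of \eqref{eq.weights} for each set $J$, window and grid point needed in \eqref{eq.output}. The observation is then discarded.

\medskip\noindent\textbf{Correction}: The clouds with target $t$ deliver their outputs and are removed. We set
\[
\ell_t^N=\ell_{t-1}^N+g_t^N,\qquad g_t^N=\sum_{l\ge0}\frac1{N\gamma_l}\sum_{\substack{\text{clouds of level }l\\ \text{with target }t}}\Delta_{t,l}.
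\]
For each $l$, a Poisson$(N\gamma_l)$ number of new clouds of level $l$ with target $t+w_l$ is created.

\medskip
Since $\sum_l\gamma_lw_l<\infty$, only finitely many clouds are created at each step. One draws their total number first and then their levels and targets.

To estimate $\eta_t^\theta(\varphi)$ for $|\varphi|\le1$, replace $k_{t+1}$ by $2+\varphi(x)$. The increment $g_{t+1}$ then becomes $\log(2+\eta_t^\theta(\varphi))$, and the clouds with target $t+1$ can compute the corresponding $g_{t+1}^N$ at time $t$. We truncate this estimate to $[0,\log3]$, exponentiate and subtract $2$. The result is $\eta_t^{N,\theta}(\varphi)$.

\begin{proposition}\label{prop.cost}
The bounds on cost and storage in Theorem \ref{thm.path} hold.
\end{proposition}
\begin{proof}
At any step the expected number of living clouds of level $l$ is $N\gamma_lw_l$. Each uses at most $C4^lK_l^{2q}$ operations and storage locations, including the final interpolation. The series $\sum_l\gamma_lw_l4^lK_l^{2q}$ converges, which gives the terms $CN$.

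The polynomial $\ell_t^N$ has at most $K_L^q$ coefficients, where $L$ is the highest level delivered by time $t$. The probability that $L=l$ is at most $Nt\gamma_l$. With $l_0=\lceil\log_2(Nt)\rceil$ we get
\[
\bE K_L^q\le K_{l_0}^q+Nt\sum_{l>l_0}\gamma_lK_l^q\le K_{l_0}^q+C .\qedhere
\]
\end{proof}

\section{Convergence Analysis}

Let $\cH$ be the Hilbert space of series $P=\sum_\alpha c_\alpha T_\alpha$ with finite norm
\[
\|P\|_\cH^2=\sum_\alpha(1+|\alpha|)^{2q+4}c_\alpha^2 .
\]
Since $|T_j|\le1$ and $|T_j'|\le j^2$ on $[-1,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.embedding}
\|P\|_\infty+\mathrm{Lip}(P)\le C\|P\|_\cH .
\end{equation}
The $T_\alpha$ with $|\alpha|<K$ are orthogonal for the uniform measure on $\Theta_K$, with squared norms at least $2^{-q}$. Hence
\begin{equation}\label{eq.inverse}
\|I_KF\|_\cH^2\le2^qK^{2q+4}\cdot K^{-q}\sum_{\theta\in\Theta_K}F(\theta)^2 .
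\end{equation}
Finally, $e^{F_s^w}$ is an average over $x$ of $\int k_s(\theta;x,x')\mu_s(dx')$. As $\mu_s(e^{-\kappa_s})\ge1/\mu_s(e^{\kappa_s})$, it follows that
\begin{equation}\label{eq.crude}
\|F_s^w(\mu;\cdot)\|_\infty\le\log\mu_s(e^{\kappa_s}).
\end{equation}

\subsection{Evolution Equation for $\ell^N$}

The next three lemmas control the effect of the window, of the interpolation and of the sample size. In all three we assume that $\kappa_r\le b$ for every $r$, where $b\ge1$. The first is a standard forgetting estimate (compare \cite{DG}). What matters here is that it holds for every $\mu$.

\begin{lemma}\label{lem.forget}
For any $\mu$ and any $w\ge w'$,
\[
\|F_s^w(\mu;\cdot)-F_s^{w'}(\mu;\cdot)\|_\infty\le e^{2b}(1-e^{-2b})^{w'-1}.
\]
\end{lemma}
\begin{proof}
The two functions coincide if $s\le w'$, so let $u=s-w'\ge1$. Fix $\theta$ and omit it from the notation. Put $v_{s-1}=1$ and, for $u<r<s$,
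\[
v_{r-1}(x)=\int k_r(x,x')v_r(x')\mu_r(dx'),\qquad Q_r(x,dx')=\frac{k_r(x,x')v_r(x')\mu_r(dx')}{v_{r-1}(x)}.
\]
Each $Q_r$ is a Markov kernel which dominates $e^{-2b}$ times the probability measure $v_r\mu_r/\mu_r(v_r)$. It therefore contracts oscillations by the factor $1-e^{-2b}$.

Let $G(x)=\int k_s(x,x')\mu_s(dx')\in[e^{-b},e^b]$ and $H=Q_{u+1}\cdots Q_{s-1}G$. Then $H\ge e^{-b}$, and the oscillation of $H$ is at most $e^b(1-e^{-2b})^{w'-1}$. Both $e^{F_s^w}$ and $e^{F_s^{w'}}$ are averages of $H$, and the result follows.
\end{proof}

\begin{lemma}\label{lem.interp}
Let $F=F_s^w(\mu;\cdot)$ and $K\ge K'\ge1$. Then
\[
\|I_KF-I_{K'}F\|_\cH+\|I_KF-F\|_\infty\le CK^{q+2}(bw)^{q+1}\exp\Big(-\frac{RK'}{8bw}\Big).
\]
\end{lemma}
\begin{proof}
See Appendix A.1.
\end{proof}

\begin{lemma}\label{lem.cancel}
For a cloud of level $l$, any $w\le w_l$ and any $\theta\in\Theta$,
\[
\Big(\bE\big|2\bar F_4^w(\theta)-3\bar F_2^w(\theta)+\bar F_1^w(\theta)\big|^2\Big)^{1/2}\le C\,b\,w^4e^{12b}\,2^{-3l/2}.
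\]
\end{lemma}
\begin{proof}
See Appendix A.2.
\end{proof}

The exponent $3/2$ is essential. The usual antithetic difference $\bar F_2-\bar F_1$ has second moment of order $4^{-l}$. Against a cost of $4^l$, this just fails to give both finite variance and finite expected cost.

We now remove the boundedness assumption. Write $M_{s,l}$ for the sum of $M_r$ over $(s-w_l)^+<r\le s$, so that $M_{s,l}\ge1$.

\begin{proposition}\label{prop.level}
Under Assumption A,
\[
\bE\|\Delta_{s,l}\|_\cH^2\le C\,2^{-11l/4}M_{s,l}\qquad\text{and}\qquad\sum_{l\ge0}\bE\Delta_{s,l}=g_s,
\]
where the series converges in $\cH$.
\end{proposition}
\begin{proof}
\emph{Step 1: large values of $\kappa$.} Let $\kappa^*$ be the largest value of $\kappa_r(x)$ over all times $r$ and all points $x$ drawn by the cloud at time $r$. By \eqref{eq.inverse} and \eqref{eq.crude}, $\|\Delta_{s,l}\|_\cH\le CK_l^{q+2}\kappa^*$. We have
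\[
\kappa^2\mathbf 1_{\{\kappa>b\}}\le\frac2a\,e^{-ab^2/2}e^{a\kappa^2}\qquad\text{and}\qquad\frac{ab_l^2}2=8l .
\]
A union bound over the points gives
\begin{equation}\label{eq.bad}
\bE\big[(\kappa^*)^2\mathbf 1_{\{\kappa^*>b_l\}}\big]\le C\,2^le^{-8l}M_{s,l}.
\end{equation}
This proves the first claim for $l=0$. For $l\ge1$ it shows that the event $\{\kappa^*>b_l\}$ contributes at most $C2^{-3l}M_{s,l}$.

\emph{Step 2: the bounded case.} Let $l\ge1$. Replace $k_r(\theta;x,x')$ by $1$ whenever $\kappa_r(x')>b_l$. This does not change $\Delta_{s,l}$ on $\{\kappa^*\le b_l\}$, and the three lemmas apply to the modified kernels with $b=b_l$. Put $D^w=2\bar F_2^w-\bar F_1^w$. Then
\[
\Delta_{s,l}=I_{K_l}\big(2\bar F_4^{w_l}-3\bar F_2^{w_l}+\bar F_1^{w_l}\big)+I_{K_l}\big(D^{w_l}-D^{w_{l-1}}\big)+\big(I_{K_l}-I_{K_{l-1}}\big)D^{w_{l-1}} .
\]
By \eqref{eq.inverse} and Lemma \ref{lem.cancel}, the first term has mean squared norm at most $e^{C\sqrt l}2^{-3l}$. Recall that $w_{l-1}\ge l^2e^{2b_l}$. By \eqref{eq.inverse} and Lemma \ref{lem.forget}, the second term has norm at most $e^{C\sqrt l}e^{-l^2}$. Since $K_{l-1}/(b_lw_{l-1})\ge l^2$, Lemma \ref{lem.interp} bounds the norm of the third by $e^{C\sqrt l}e^{-Rl^2/8}$. This proves the first claim. It also shows that the series converges in $\cH$, and hence uniformly.

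\emph{Step 3: the sum.} The expectation of $F_s^w(\mu^J;\theta)$ depends on $l$ and $J$ only through the sample size $|J|2^l$. So the second term of \eqref{eq.output} at level $l$ has the same expectation as the first term at level $l-1$. Therefore
\[
\sum_{l\le L}\bE\Delta_{s,l}=\bE\,I_{K_L}\big(2\bar F_4^{w_L}-\bar F_2^{w_L}\big),
\]
where the right side refers to a cloud of level $L$. Deleting $I_{K_L}$ changes the right side by $o(1)$, uniformly on $\Theta$, as $L\to\infty$. On $\{\kappa^*\le b_L\}$ this follows from Lemma \ref{lem.interp} with $K=K'=K_L$. On the complement it follows from \eqref{eq.embedding}--\eqref{eq.crude} and \eqref{eq.bad}.

Now fix $\theta$, take $L$ so large that $w_L\ge s$, and let $n=|J|2^L$. The variable $Z_{0,s}(\mu^J;\theta)$ is an average of $n^s$ identically distributed, square integrable terms with mean $e^{\ell_s(\theta)}$. Two terms are independent unless they share a point, and this happens for a fraction at most $s/n$ of the pairs. Hence $Z_{0,s}(\mu^J;\theta)\to e^{\ell_s(\theta)}$ in probability, and likewise for $s-1$. Thus $F_s^{w_L}(\mu^J;\theta)\to g_s(\theta)$ in probability. By \eqref{eq.crude} these variables are bounded in $L^2$, so their expectations converge too. The sum of the series is $2g_s-g_s=g_s$.
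\end{proof}

\begin{proposition}\label{prop.evolution}
Under Assumption A we have $\ell_t^N=\ell_t+\Xi_t$, where $\Xi$ has independent centred increments in $\cH$. Moreover,
\begin{equation}\label{eq.variance}
\bE\|g_s^N-g_s\|_\cH^2\le\frac CN\sum_{l\ge0}2^{-l/4}M_{s,l},\qquad\bE\|\Xi_t\|_\cH^2\le\frac CN\sum_{s=1}^tM_s .
\end{equation}
\end{proposition}
\begin{proof}
The contribution of level $l$ to $g_s^N$ is a compound Poisson sum. Its mean is $\bE\Delta_{s,l}$ and its variance in $\cH$ is $\bE\|\Delta_{s,l}\|_\cH^2/(N\gamma_l)$. These contributions are independent for different pairs $(s,l)$. Proposition \ref{prop.level} now gives $\bE g_s^N=g_s$ and the first bound. For the second, sum over $s$ and use
\[
\sum_{s\le t}M_{s,l}\le w_l\sum_{s\le t}M_s,\qquad\sum_l2^{-l/4}w_l<\infty .\qedhere
\]
\end{proof}

\subsection{Convergence Results for $\pi^N$}

The next lemma is a stability estimate for posteriors, in the spirit of \cite{Stuart}. Its point is that the contraction of the posterior offsets the growth of $\Xi_t$.

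\begin{lemma}\label{lem.tv}
Let $\pi$ be a probability measure on $\Theta$ with $\int e^{|\theta-\theta_0|/r}\pi(d\theta)\le2$ for some $\theta_0\in\Theta$. Let $\Xi$ be Lipschitz and let $\pi'\propto e^\Xi\pi$ be normalised. Then $\|\pi'-\pi\|_{\TV}\le2r\,\mathrm{Lip}(\Xi)$.
\end{lemma}
\begin{proof}
We may assume that $\Xi(\theta_0)=0$ and that $\epsilon=r\,\mathrm{Lip}(\Xi)\le1$. By convexity,
\[
|e^{\Xi(\theta)}-1|\le e^{\epsilon|\theta-\theta_0|/r}-1\le\epsilon\big(e^{|\theta-\theta_0|/r}-1\big).
\]
Hence $\|e^\Xi\pi-\pi\|_{\TV}\le\epsilon$. Also $\|\pi'-e^\Xi\pi\|_{\TV}=|1-\pi(e^\Xi)|\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.path}]
Lemma \ref{lem.tv} and \eqref{eq.embedding} give $\|\pi_t^N-\pi_t\|_{\TV}\le Cr_t\|\Xi_t\|_\cH$. Now apply \eqref{eq.variance} and Proposition \ref{prop.cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.uniform}]
Let $B_t=\int\exp(c\sqrt t\,|\theta-\hat\theta_t|)\,\pi_t(d\theta)$. By the tower property and B(ii), $\sup_t\mathbb EB_t<\infty$. Put $\beta_t=\max(1,\log_2B_t)$. Jensen's inequality gives
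\[
\int\exp\big(c\sqrt t\,|\theta-\hat\theta_t|/\beta_t\big)\,\pi_t(d\theta)\le B_t^{1/\beta_t}\le2 .
\]
So $r_t\le\beta_t/(c\sqrt t)$, and $\sup_t t\,\mathbb Er_t^2<\infty$. We apply Theorem \ref{thm.path} conditionally on the data and use the Cauchy--Schwarz inequality:
\[
\mathbb E\|\pi_t^N-\pi_t\|_{\TV}\le\frac C{\sqrt N}\,(\mathbb Er_t^2)^{1/2}\Big(t\sup_s\mathbb EM_s\Big)^{1/2}\le\frac{C'}{\sqrt N}.
\]

The kernel $2+\varphi(x)$ satisfies Assumption A with $\kappa_{t+1}=\log3$. The exponential is $3$-Lipschitz on $[0,\log3]$. Therefore \eqref{eq.embedding}, the first bound in \eqref{eq.variance} and B(i) give
\[
\mathbb E\sup_{\theta\in\Theta}\big|\eta_t^{N,\theta}(\varphi)-\eta_t^\theta(\varphi)\big|^2\le\frac{C'}N .
\]
The supremum over $\psi$ in the theorem is at most $\sup_\theta|\eta_t^{N,\theta}(\varphi)-\eta_t^\theta(\varphi)|+\|\pi_t^N-\pi_t\|_{\TV}$.
\end{proof}

\begin{remark}
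Suppose that $\kappa_s\le b$ for all $s$, with $b\ge1$. We may then take $b_l=b$ in \eqref{eq.sequences}, and the event in \eqref{eq.bad} is empty. The same proofs apply, with constants that depend also on $b$. The expected storage drops to $CN+C(\log 2Nt)^{4q}$.
\end{remark}

\begin{remark}
One may use a budget $N_s$ for the clouds with target $s$. Suppose that $N_s$ increases to infinity and $N_s/s$ is non-increasing. The proofs above then give an expected cost $O(N_t)$ at step $t$ and, under Assumption B,
\[
\mathbb E\|\pi_t^N-\pi_t\|_{\TV}\le C'\Big(\frac1t\sum_{s\le t}\frac1{N_s}\Big)^{1/2}\longrightarrow0 .
\]
An arbitrarily slow growth of the cost thus makes the filter asymptotically exact.
\end{remark}

\subsection{Optimality of the Rate}

Consider any randomised algorithm which learns about the kernels only through adaptively chosen evaluations $k_s(\theta;x,x')$ and returns a probability measure $\hat\pi_t$. It may store all the data and perform unlimited side computations. The next result reduces to the classical lower bound for Monte Carlo integration (see \cite{Novak}).

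\begin{theorem}\label{thm.lower}
There are absolute constants $c_1,C_1>0$ with the following property. Let $q=1$, let $\pi_0$ be uniform, and let $\lambda$ be Lebesgue measure on $\mathbb S=[0,1]$. Let $t,N\ge1$ and $t^{-1/2}\le r\le\min(1,\sqrt{N/t})$. Consider the kernels which satisfy Assumption A with $a=R=1$ and $\kappa_s=3$, and for which $r_t\le C_1r$. If an algorithm makes on average at most $Nt$ evaluations on each member of this class, then for some member
\[
\bE\|\hat\pi_t-\pi_t\|_{\TV}\ge c_1\,r\sqrt{t/N}.
\]
\end{theorem}
\begin{proof}
Choose a rational $\epsilon$ with $1/32\le\epsilon\sqrt{Nt}\le1/16$, so that $t\epsilon r\le1$. Divide $[0,1]$ into $m$ equal cells, where $m(1+\epsilon)/2$ is an integer. Let $\chi:[0,1]\to\{-1,1\}$ be constant on the cells, with mean $\pm\epsilon$. Put
\[
k_s(\theta;x,x')=e^{-\theta^2/(2tr^2)}\big(1+\theta\chi(x')/4\big).
\]
On $\mathcal U_1$ we have $|\theta|<2$, so $|\log k_s|\le2+\log2<3$. The posterior is
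\[
\pi^\pm(d\theta)\propto e^{-\theta^2/(2r^2)}(1\pm\theta\epsilon/4)^t\,d\theta .
\]

In the variable $v=\theta/r$, which ranges over an interval containing $[-1,1]$, the unnormalised density lies between $e^{-v^2/2-|v|/3}$ and $e^{-v^2/2+|v|/3}$. Hence $r_t\le C_1r$, and $\pi^-([r/2,r])$ is bounded below by an absolute constant. The two normalising constants agree by symmetry. So on $[r/2,r]$ we have $d\pi^+/d\pi^-\ge e^{t\epsilon\theta/2}\ge1+t\epsilon r/4$. It follows that
\begin{equation}\label{eq.separation}
\|\pi^+-\pi^-\|_{\TV}\ge4c_1\,r\sqrt{t/N}
\end{equation}
for an absolute $c_1>0$.

For each sign, choose $\chi$ uniformly among the functions with that mean. An evaluation reveals $\chi$ on one cell. Stop the algorithm if it asks for more than $Q=\lceil8Nt\rceil$ evaluations. Under either sign this has probability at most $1/8$. The values on successive new cells are a sample without replacement. As $m\to\infty$, the law of the first $Q$ values converges to that of independent signs with mean $\pm\epsilon$. The relative entropy between these two limits is at most $3Q\epsilon^2\le27/256$. By Pinsker's inequality, the probabilities they give to any event differ by at most $0.23$.

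For large $m$, the runs under the two signs can therefore be coupled so that their outputs agree with probability at least $1/2$. The two average errors then add up to at least $\frac12\|\pi^+-\pi^-\|_{\TV}$, and \eqref{eq.separation} completes the proof.
\end{proof}

Theorem \ref{thm.path} is thus sharp in $t$, $N$ and $r_t$ simultaneously. The choice $r=t^{-1/2}$ shows that the rate $N^{-1/2}$ cannot be improved for posteriors of spread $t^{-1/2}$. The choice $r=\sqrt{N/t}$, for $N\le t$, shows that an error below $c_1$ for all data requires more than $t$ evaluations per observation.

\section{Examples}

\subsection{Gaussian State-Space Models}

On $\mathbb S=\mathbb R^d$ consider
\[
X_s=f_\theta(X_{s-1})+V_s,\qquad Y_s=h_\theta(X_s)+W_s,
\]
with independent standard Gaussian noises. Let $f$ and $h$ be measurable in $x$, holomorphic in $\theta$, real for real $\theta$, and bounded on $\mathcal U_R\times\mathbb R^d$. Take $\lambda$ to be the standard Gaussian measure. Up to a term depending only on $Y_s$,
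\[
\log k_s=f_\theta(x)\cdot x'-\tfrac12f_\theta(x)\cdot f_\theta(x)+h_\theta(x')\cdot Y_s-\tfrac12h_\theta(x')\cdot h_\theta(x').
\]
We may take $\kappa_s$ to be a multiple of $1+|x'|+|Y_s|$. Then A and B(i) hold for small $a$. Here \eqref{eq.weights} is a Gaussian mixture filter: it evaluates the predictive mixture $\sum_i\bar A_{r-1}^i(\theta)\,\mathcal N(f_\theta(x_{r-1}^i),I)$ at the new points and multiplies by the likelihood.

\subsection{Diffusions Observed in Continuous Time}

On the torus $\mathbb R^d/\mathbb Z^d$ consider
\[
dX_t=f_\theta(X_t)\,dt+dV_t,\qquad dY_t=h_\theta(X_t)\,dt+dW_t,
\]
where $V$ and $W$ are independent Brownian motions. Suppose that $f$ and $h$ are holomorphic in $\theta$ and real for real $\theta$. Suppose also that their Fourier coefficients satisfy $\sum_\xi c_\xi<\infty$, where
\[
c_\xi=(1+|\xi|)\sup_{\theta\in\mathcal U_R}\big(|\hat f_\theta(\xi)|+|\hat h_\theta(\xi)|\big).
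\]
We filter at integer times. As in \cite{CL}, we assume that paths and their stochastic integrals can be generated exactly.

A point of $\mathbb S$ is a triple $z=(x,m,B)$. Under $\lambda$ its components are independent: $x$ is uniform on $[0,1)^d$, $m\in\mathbb Z^d$ has probabilities $p(m)\propto e^{-|m|^2/2}$, and $B$ is a Brownian bridge on $[0,1]$. For two points $z,z'$ put
\[
\omega_u^0=u(x'+m')+B'_u,\qquad\omega_u=(1-u)x+\omega_u^0 .
\]
Let $\phi$ be the standard Gaussian density. Girsanov's theorem and the Kallianpur--Striebel formula give \eqref{eq.model} with
\begin{align*}
\log k_s(\theta;z,z')={}&\log\frac{\phi(x'+m'-x)}{p(m')}+\int_0^1f_\theta(\omega_u)\cdot d\omega_u+\int_0^1h_\theta(\omega_u)\cdot dY_{s-1+u}\\
&-\frac12\int_0^1(f_\theta\cdot f_\theta+h_\theta\cdot h_\theta)(\omega_u)\,du .
\end{align*}

To bound this, set
\[
J_\xi(u)=\int_0^ue^{2\pi i\xi\cdot\omega_v^0}\,dB'_v,\qquad J'_\xi(u)=\int_0^ue^{2\pi i\xi\cdot\omega_v^0}\,dY_{s-1+v}.
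\]
Expand $f$ and $h$ in Fourier series, and integrate the smooth factor $e^{2\pi i(1-u)\xi\cdot x}$ by parts against $J_\xi$ and $J'_\xi$. This defines the stochastic integrals for all $x$ and $\theta$ at once, holomorphically in $\theta$. It bounds $|\log k_s|$ by a multiple of
\begin{equation}\label{eq.kappa}
1+|m'|+\sum_\xi c_\xi\Big(\sup_u|J_\xi(u)|+\sup_u|J'_\xi(u)|\Big).
\end{equation}

Each of $B'$ and $Y$ is a Brownian motion plus a drift. The total variation of the drift is at most $\int_0^1|B'_v|(1-v)^{-1}dv$ for $B'$, and is bounded for $Y$ on unit intervals. The integrands have modulus one. Hence the suprema in \eqref{eq.kappa} have sub-Gaussian norms under $\lambda\otimes\mathbb P$ which are bounded uniformly in $\xi$ and $s$. By the triangle inequality \eqref{eq.kappa} is sub-Gaussian too; on the null set where it is infinite we put $k_s=1$. So A and B(i) hold for small $a$.

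\subsection{Identifiability}

Let $Y_s$ denote the data collected at step $s$; in the second example these are the increments of the observation over $[s-1,s]$. In both examples, given $\theta$ and the past, the law of $(X_s,Y_s)$ depends only on $X_{s-1}$. Moreover, since $f$ is bounded, the transition kernel of $X$ dominates $\delta$ times a probability measure, with $\delta>0$ independent of $\theta$. Let $P_\theta$ be the stationary law of $j$ consecutive observations, for some fixed $j$.

\begin{proposition}
For a time-homogeneous model with these two properties, suppose that $\theta\mapsto P_\theta$ is injective on $\Theta$. Suppose also that it is continuously differentiable in total variation, with injective derivative. Then B(ii) holds.
\end{proposition}
\begin{proof}
The measures $(P_\theta-P_{\theta'})/|\theta-\theta'|$ have a compact closure which does not contain $0$. Each element of this closure has a nonzero integral against some bounded function. By compactness there are a bounded vector-valued function $\chi$ and $c_2>0$ such that
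\[
|P_\theta(\chi)-P_{\theta'}(\chi)|\ge c_2|\theta-\theta'|\qquad\text{for all }\theta,\theta'\in\Theta .
\]
Let $\chi_s=\chi(Y_s,\dots,Y_{s+j-1})$ and $S_t=\sum_{s\le t-j+1}\chi_s$, and condition on $\theta$. For $s>u$, the conditional mean of $\chi_s$ given the past up to time $u$ is within $O((1-\delta)^{s-u-1})$ of $P_\theta(\chi)$. So the Doob martingale of $S_t$ has bounded increments, and the mean of $S_t$ is $tP_\theta(\chi)+O(1)$. By Azuma's inequality, $\sqrt t\,|S_t/t-P_\theta(\chi)|$ is sub-Gaussian, uniformly in $t$ and $\theta$.

Let $\hat\theta_t$ be a measurable minimiser of $\theta'\mapsto|S_t/t-P_{\theta'}(\chi)|$. Then $c_2|\hat\theta_t-\theta|\le2|S_t/t-P_\theta(\chi)|$, which gives B(ii).
\end{proof}

\section{Conclusions}

For the models considered here, a static parameter does not prevent on-line Bayesian filtering at the Monte Carlo rate. The error is governed by the balance between the noise in the estimated log-likelihood, which grows like $\sqrt{t/N}$, and the spread $r_t$ of the posterior. For regular models the two effects cancel exactly, and in general their product is the best possible error.

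The result has limitations. The cost is bounded in expectation, not in the worst case, and the storage grows slowly with $t$. The constants are very large and grow rapidly with $q$, so the algorithm in its present form is a proof of possibility. Its output is an explicit unnormalised density. Integrating that density is a static $q$-dimensional problem which involves neither the data nor the signal, and we have not counted its cost. Finally, Assumption A excludes signals with unbounded drift, such as linear autoregressions. Covering them would require versions of Lemmas \ref{lem.forget} and \ref{lem.cancel} under a Lyapunov condition.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.interp}}

Let $\tau=R/(4bw)$. Take $\theta_0\in\Theta$ and $\theta\in\mathbb C^q$ with $\max_i|\theta_i-\theta_{0,i}|\le\tau$. The function
\[
\zeta\mapsto\log k_r(\theta_0+\zeta(\theta-\theta_0);x,x')-\log k_r(\theta_0;x,x')
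\]
is holomorphic on $|\zeta|<R/\tau$, is bounded by $2b$, and vanishes at $0$. By the Schwarz lemma its modulus at $\zeta=1$ is at most $2b\tau/R=1/(2w)$.

Let $Z$ be either of the two integrals in the definition of $F$. It has at most $w$ factors, so $Z(\theta)/Z(\theta_0)$ is an average of numbers $e^z$ with $|z|\le1/2$. Hence $|Z(\theta)/Z(\theta_0)-1|\le e^{1/2}-1<2/3$. In particular $Z(\theta)$ has positive real part, and $|\log Z(\theta)|\le bw+2$. Thus $F$ is holomorphic and bounded by $6bw$ on $\mathcal U_\tau$.

The Bernstein ellipse with parameter $1+\tau$ lies at distance less than $\tau$ from $[-1,1]$. A function which is holomorphic and bounded by $B$ inside this ellipse has $j$-th Chebyshev coefficient at most $2B(1+\tau)^{-j}$ in modulus \cite[Theorem 8.1]{Trefethen}. Applying this in each variable, the coefficients of $F$ satisfy
\[
|c_\alpha|\le2^q\cdot6bw\,(1+\tau)^{-\sum_i\alpha_i}.
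\]
Let $P=\sum_{|\alpha|<K'}c_\alpha T_\alpha$. Summing the geometric series gives
\[
\|F-P\|_\infty\le Cbw\,\tau^{-q}e^{-K'\tau/2}\le C(bw)^{q+1}e^{-RK'/(8bw)} .
\]
Both $I_K$ and $I_{K'}$ fix $P$. So we may replace $F$ by $F-P$ on the left side of the lemma, and conclude by \eqref{eq.embedding} and \eqref{eq.inverse}. \qed

\subsection{Proof of Lemma \ref{lem.cancel}}

Fix $\theta$ and let $n=2^l$. Write $\|\cdot\|_p$ for the $L^p$ norm under $\bE$. By the Marcinkiewicz--Zygmund inequality there is an absolute constant $c_0$ such that the empirical measure $\hat\lambda$ of at least $n$ independent points with law $\lambda$ satisfies
\begin{equation}\label{eq.mz}
\bE|(\hat\lambda-\lambda)(\varphi)|^6\le c_0^6\,n^{-3}\lambda(|\varphi|^6).
\end{equation}
Put $\epsilon=c_0we^{4b}/\sqrt n$. We must bound the quantity in the lemma by $Cbw\epsilon^3$. If $\epsilon>1$ this follows from \eqref{eq.crude}, so assume that $\epsilon\le1$. Let $Z$ be either of the two integrals in the definition of $F_s^w$. It suffices to prove the bound with $\log Z$ in place of $F_s^w$.

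\emph{Step 1: expansion.} Let $\varrho$ be the integrand of $Z$ divided by $Z(\lambda)$. It is a probability density in at most $w$ variables with respect to the product of copies of $\lambda$. For a set $S$ of these variables, let $\varrho_S$ be the marginal density. Each variable $x_r$ appears in at most two factors of $\varrho$, and each factor lies in $[e^{-b},e^b]$. So $\varrho\le e^{4b}\int\varrho\,\lambda(dx_r)$. Integrating out the variables outside $S$ gives $\varrho_S\le e^{4b}\varrho_{S\setminus\{r\}}$ for $r\in S$. By induction, $\varrho_S\le e^{4b|S|}$.

Let $\nu^J=(\mu_r^J-\lambda)_r$. By multilinearity,
\[
\xi:=\frac{Z(\mu^J)}{Z(\lambda)}-1=\sum_{i\ge1}\xi_i,\qquad\xi_i=\sum_{|S|=i}\Big(\bigotimes_{r\in S}\nu_r^J\Big)(\varrho_S).
\]
The samples at different times are independent, so we may apply \eqref{eq.mz} in one variable at a time. Each term of $\xi_i$ then has $L^6$ norm at most $(c_0e^{4b}/\sqrt n)^i$, and there are at most $w^i/i!$ terms. Hence $\|\xi_i\|_6\le\epsilon^i/i!$, and
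\begin{equation}\label{eq.xi}
\|\xi\|_6\le2\epsilon,\qquad\|\xi-\xi_1\|_6\le\epsilon^2,\qquad\|\xi-\xi_1-\xi_2\|_6\le\epsilon^3 .
\end{equation}

\emph{Step 2: the logarithm.} We always have $|\log(1+\xi)|\le2bw$. Treating the cases $|\xi|\le1/2$ and $|\xi|>1/2$ separately, we get
\[
\big|\log(1+\xi)-\xi+\tfrac12\xi^2\big|\le(16bw+5)|\xi|^3 .
\]
By \eqref{eq.xi} and H\"older's inequality, $\|\xi^2-\xi_1^2\|_2\le3\epsilon^3$. Therefore
\[
\log Z(\mu^J)=\log Z(\lambda)+\xi_1+\big(\xi_2-\tfrac12\xi_1^2\big)+E^J,\qquad\|E^J\|_2\le Cbw\epsilon^3 .
\]
Here $\xi_1=\mathcal L(\nu^J)$ and $\xi_2-\frac12\xi_1^2=\mathcal B(\nu^J,\nu^J)$, for a linear form $\mathcal L$ and a bilinear form $\mathcal B$ which do not depend on $J$.

\emph{Step 3: cancellation.} Write $\nu^i=\nu^{\{i\}}$, so that $\nu^J=|J|^{-1}\sum_{i\in J}\nu^i$. Let $\bar{\mathcal L}$ and $\mathcal B_{=}$ be the averages over $i$ of $\mathcal L(\nu^i)$ and of $\mathcal B(\nu^i,\nu^i)$. Let $\mathcal B_{\ne}$ be the average of $\mathcal B(\nu^i,\nu^{i'})$ over $i\ne i'$. The average of $\log Z(\mu^J)-E^J$ over the sets $J$ with $j$ elements is exactly
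\[
\log Z(\lambda)+\bar{\mathcal L}+\mathcal B_{\ne}+\frac1j\big(\mathcal B_{=}-\mathcal B_{\ne}\big).
\]
The coefficients $2,-3,1$ at $j=4,2,1$ annihilate every affine function of $1/j$, because $2-3+1=0$ and $\frac24-\frac32+1=0$. Only the terms $E^J$ remain, and their total $L^2$ norm is at most $Cbw\epsilon^3$. \qed

\end{document}
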